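\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\scrX}{{\mathscr X}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\newcommand{\defi}[1]{\textsf{#1}}

\title{The dynamical Hasse principle for post-critically finite maps}
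\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a polarized endomorphism of a projective variety over a
number field. Amerik, Kurlberg, Nguyen, Towsley, Viray and Voloch conjectured
that a point which is periodic modulo almost all primes is periodic. We prove
this in every dimension when $\varphi$ is post-critically finite. We also prove
it for points with Zariski dense orbit in $\PP^N$ when $\varphi$ has a periodic
hypersurface that is not totally invariant under any iterate. In these cases an
orbit which misses the point also misses it modulo a set of primes of positive
density. For arbitrary polarized $\varphi$, we show that a counterexample must
be $v$-adically recurrent for almost all $v$ and must lie on a ramified cycle
modulo infinitely many $v$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
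\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Hsia and Silverman~\cite{HS} proposed a dynamical counterpart of the
Brauer-Manin obstruction. Consider an endomorphism $\varphi$ of a projective
variety $X$ over a number field $K$, and suppose that the orbit
\[
  \OO_\varphi(P):=\{\varphi^n(P): n\geq 0\}
\]
of a point $P\in X(K)$ is disjoint from a subvariety $V$. Their question is
whether congruences suffice to detect this.

In dimension greater than one the question is open even when $V$ is a single
point $Q$. Benedetto, Ghioca, Hutz, Kurlberg, Scanlon and
Tucker~\cite{BGHKST} ask, for endomorphisms of $\PP^N$, whether the orbit must
then miss $Q$ modulo infinitely many primes. Amerik, Kurlberg, Nguyen, Towsley,
Viray and Voloch~\cite{AKNTVV} identified what can go wrong. Following them,
say that $Q$ has \defi{almost everywhere periodic reduction} if it is periodic
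modulo all but finitely many primes. If such a point is not periodic, then the
orbit of $\varphi(Q)$ misses $Q$ but meets it modulo almost every prime. This
happens for $z\mapsto z+1$. They expect that it cannot happen when $\varphi$ is
\defi{polarized}, that is, when $\varphi^*L\cong L^{\otimes d}$ for an ample
$L$ and some $d>1$.

\begin{conjecture}[\cite{AKNTVV}]\label{conj}
If $\varphi$ is polarized, then every point of $X(K)$ with almost everywhere
periodic reduction is periodic.
\end{conjecture}

The conjecture is known on $\PP^1$ \cite{SV,BGHKST,Towsley}. It is also known
for power maps on tori and multiplication maps on abelian varieties
\cite{Chevalley,Pink,HS}. To our knowledge, all previously known cases come
from a curve or from an algebraic group.

We call $\varphi$ \defi{post-critically finite} if there is a dense open subset
of $X$ over which all iterates of $\varphi$ are \'etale. On $\PP^N$ this means
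that the forward orbit of the critical hypersurface is algebraic. The class
contains the \'etale maps, the power maps and the Latt\`es maps, as well as
maps unrelated to algebraic groups, for instance among those constructed from
Teichm\"uller theory in~\cite{Koch}. A point is \defi{wandering} if its orbit
is infinite. Our main result is the following.

\begin{theorem}\label{thm:PCF}
Conjecture~\ref{conj} holds if $\varphi$ is post-critically finite. More
precisely, for such $\varphi$, let $V\subset X(K)$ be a finite set containing
at most one wandering point. Then there is a set $\Pi$ of primes of positive
density with the following properties.
\begin{itemize}
\item[(a)] The non-periodic points of $V$ are non-periodic modulo every
$v\in\Pi$.
\item[(b)] If $P\in X(K)$ and $\OO_\varphi(P)\cap V=\emptyset$, then
\[
  (\OO_\varphi(P)\bmod v)\cap (V\bmod v)=\emptyset
\]
for all but finitely many $v\in\Pi$.
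\end{itemize}
\end{theorem}

In the terminology of~\cite{AKNTVV}, the triple $(X,Q,\varphi)$ therefore
satisfies the strong dynamical Hasse principle for every $Q\in X(K)$. There is
no hypothesis on the singularities of $X$, and $Q$ may lie on the post-critical
set. For dense orbits, a single suitable periodic hypersurface is enough.

\begin{theorem}\label{thm:hypersurface}
Let $\varphi$ be an endomorphism of $\PP^N$ of degree at least $2$. Assume
either (1) that $\varphi$ has an irreducible periodic hypersurface $H$ with
$\varphi^{-k}(H)\neq H$ for all $k\geq1$, or (2) that $\varphi$ has two
distinct irreducible periodic hypersurfaces. If $Q\in\PP^N(K)$ has Zariski
dense orbit, then the conclusion of Theorem~\ref{thm:PCF} holds for every
finite set $V\subset \PP^N(K)$ whose only wandering point is $Q$.
\end{theorem}

We do not prove Conjecture~\ref{conj} in full. For a general polarized map we
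obtain two constraints on a counterexample. Write $\cC_v(-)$ for $v$-adic
closure, and call $Q$ \defi{recurrent} at $v$ if
$Q\in\cC_v(\OO_\varphi(\varphi(Q)))$.

\begin{theorem}\label{thm:general}
Let $\varphi$ be polarized, and let $Q\in X(K)$ be a non-periodic point with
almost everywhere periodic reduction. Then
\begin{itemize}
\item[(a)] $Q$ is recurrent at all but finitely many primes, and
\item[(b)] for infinitely many primes $v$, the cycle of $Q$ modulo $v$ contains
a point at which the reduction of $\varphi$ is ramified.
\end{itemize}
\end{theorem}

The proofs on $\PP^1$ use Diophantine approximation to find a prime at which an
iterate of $Q$ collides with a preperiodic point. They depend on points being
divisors. We work with the post-critical divisor instead. An orbit with almost
everywhere periodic reduction is integral with respect to that divisor, and a
theorem of Vojta then forces the divisor to be totally invariant on the orbit
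closure. Outside the divisor, $\varphi$ is essentially a self-covering. We show
that the fundamental group of its domain has polynomial growth. Gromov's
theorem then produces a semiabelian variety, where the congruence subgroup
property gives a contradiction.

Section~\ref{sec:reduction} contains some reductions and the local argument for
Theorem~\ref{thm:general}(a). Section~\ref{sec:integral} treats integral points
in orbits, and also answers a question of Huang and Xie~\cite{HX}. The proofs
are completed in Section~\ref{sec:Hasse}. In~\S\ref{subsec:closing} we show
that Theorem~\ref{thm:PCF}(b) does not extend to subvarieties of positive
dimension, even if $\varphi$ is \'etale and $V$ has no preperiodic points.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic reduction}\label{sec:reduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

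\subsection{Notation}

Fix an embedding $\bar K\subset\CC$. Varieties are geometrically integral, and
``dense'' refers to the Zariski topology. A \defi{divisor} is a closed subset of
pure codimension one, possibly empty. Its components are always counted over
$\bar K$. A closed set $D$ is \defi{totally invariant} if $\varphi^{-1}(D)=D$.

We fix a finite set $S$ of places containing the archimedean ones, and a flat
projective model $\scrX$ of $X$ over $\OO_{K,S}$ to which $\varphi$ extends.
For $v\notin S$ we write $k_v$ for the residue field. Closed subsets of $X$ are
reduced modulo $v$ by taking their closures in $\scrX$. Any finite collection
of morphisms, identities, images and preimages is compatible with reduction at
almost all primes, and we enlarge $S$ accordingly without comment. If
$B\subset X$ is closed, a set $\Sigma\subset X(K)$ is \defi{$B$-integral} if,
for some $S$, no point of $\Sigma$ lies on $B$ modulo any $v\notin S$.

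Having almost everywhere periodic reduction does not depend on the model, and
is unaffected by finite extension of $K$. The property persists when $Q$ or
$\varphi$ is replaced by an iterate. A preperiodic point with this property is
periodic. Indeed, if $\varphi^{a+b}(Q)=\varphi^a(Q)$ and $Q$ is periodic modulo
$v$, then $\varphi^b(Q)\equiv Q\pmod v$.

All that we use about a polarized map is that it is \defi{int-amplified},
meaning that $\varphi^*L\otimes L^{-1}$ is ample for some ample $L$. Such a map
is finite and surjective. The property passes to iterates, to invariant
subvarieties and to their normalizations.

\subsection{First reductions}

In this subsection $\varphi$ is any finite endomorphism of a projective
variety $X$.

\begin{lemma}\label{lem:dense}
Let $Q$ be a wandering point with almost everywhere periodic reduction. Then
there are $k\geq1$ and a subvariety $Y_0\subseteq X$ of positive dimension with
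$\varphi^k(Y_0)=Y_0$ such that the following holds. If $\nu\colon Y\to Y_0$ is
the normalization and $\psi$ is the lift of $\varphi^k$ to $Y$, then some point
$Q_Y\in Y(K)$ above an iterate of $Q$ has dense orbit and almost everywhere
periodic reduction under $\psi$.
\end{lemma}

\begin{proof}
Among the closures of the orbits $\OO_{\varphi^k}(\varphi^i(Q))$, with
$i\geq0$ and $k\geq1$, choose a minimal one $Y_0$. By minimality
$\varphi^k(Y_0)=Y_0$, so an iterate of $\varphi^k$ preserves each geometric
component of $Y_0$. By minimality again, there is only one component. The map
$\nu$ is an isomorphism over a dense open set, which contains a point $Q_0$ of
the chosen orbit. Put $Q_Y=\nu^{-1}(Q_0)$. Its orbit is dense. For almost all
$v$, it is the only point above $Q_0$ modulo $v$, so it is periodic modulo $v$.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $B\subset X$ be closed with $\varphi(B)\subseteq B$. If $Q\notin B$ has
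almost everywhere periodic reduction, then $\OO_\varphi(Q)$ is $B$-integral.
\end{lemma}

\begin{proof}
If $Q$ is periodic modulo $v$ and some iterate of $Q$ lies on $B$ modulo $v$,
then so does $Q$ itself. This is possible for only finitely many $v$.
\end{proof}

The next two statements pass from one prime to a set of positive density, as
in~\cite{BGHKST}.

\begin{lemma}\label{lem:Chebotarev}
Let $Z\subset X(\bar K)$ be finite and Galois stable. Suppose that some
$\sigma\in\Gal(\bar K/K)$ has no fixed point in $\varphi^{-n}(Z)$. Then
$\varphi^n(\scrX(k_v))$ is disjoint from $Z\bmod v$ for a set of primes $v$ of
positive density.
\end{lemma}

\begin{proof}
For almost all $v$, reduction is a bijection from $\varphi^{-n}(Z)$ onto
$\varphi^{-n}(Z\bmod v)$. If the Frobenius class of $v$ in the splitting field
of $\varphi^{-n}(Z)$ contains $\sigma$, then the second set has no
$k_v$-point. Now apply the Chebotarev density theorem.
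\end{proof}

\begin{proposition}\label{prop:density}
Let $V\subset X(K)$ be a finite set with at most one wandering point. Suppose
that this point, if present, does not have almost everywhere periodic
reduction. Then there is a set $\Pi$ of positive density satisfying (a) and (b)
of Theorem~\ref{thm:PCF}.
\end{proposition}

\begin{proof}
Let $C$ be the union of the cycles of the periodic points of $V$, and put
$Z=(V\cup\varphi^{-1}(C))\setminus C$. No point of $Z$ is periodic, and at most
one is wandering. So we can choose $v_0\notin S$ such that no point of
$Z\bmod v_0$ is periodic. For $n=|\scrX(k_{v_0})|$, every point of
$\varphi^n(\scrX(k_{v_0}))$ is periodic. A Frobenius element at $v_0$ therefore
has no fixed point in $\varphi^{-n}(Z)$. Let $\Pi$ be the set of primes given
by Lemma~\ref{lem:Chebotarev}. Then (a) holds.

If $\OO_\varphi(P)$ misses $V$, then it misses $Z\cup C$. For almost all
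$v\in\Pi$, the points $P,\dots,\varphi^n(P)$ miss $Z\cup C$ modulo $v$, and so
the whole orbit misses $Z$ modulo $v$. The reduced orbit starts outside $C$ and
can enter $C$ only from $Z$. Hence it also misses $C$, which proves (b).
\end{proof}

\subsection{The local statement}\label{subsec:local}

For critical points of rational functions in one variable, Y.~Zhang
\cite{Zhang} constructs Galois elements without fixed points by multiplying a
generator of tame inertia by a power of Frobenius. We use the same idea, with
an infinitesimal lifting argument in place of his Newton polygons.

\begin{theorem}\label{thm:local}
Let $F/\Q_p$ be a finite extension, and let $\varphi$ be an endomorphism of a
projective scheme $\scrX$ over $\OO_F$. Assume that every point of
$\scrX(\bar F)$ has fewer than $p$ preimages. If $Q\in\scrX(F)$ is not
recurrent, then for some $n$ an element of $\Gal(\bar F/F)$ has no fixed point
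in $T_n:=\varphi^{-n}(Q)\subset\scrX(\bar F)$.
\end{theorem}

\begin{proof}
Put $F_n=F(T_0,\dots,T_n)$ and $F_\infty=\bigcup F_n$. Each group
$\Gal(F_{n+1}/F_n)$ embeds in a product of symmetric groups on fewer than $p$
letters. Hence $F_\infty/F$ is tamely ramified, and its inertia group has a
topological generator $\tau$. Let $T_n'\subseteq T_n$ be the set of points which
are fixed by $\tau$ and have periodic reduction. We claim that some $T_n'$ is
empty.

Suppose not. The sets $T_n'$ are finite and $\varphi(T'_{n+1})\subseteq T'_n$,
so there are $y_n\in T_n'$ with $\varphi(y_{n+1})=y_n$ for all $n$. These
points lie in $\scrX(\OO')$, where $(\OO',\mm)$ is the valuation ring of the
maximal unramified extension of $F$. We show by induction on $j$ that every
$y_n$ is periodic modulo $\mm^j$. For $j=1$ this holds by definition.

Assume it for $j$. Then the $y_n$ run backwards around a single cycle modulo
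$\mm^j$, say of length $\ell$. Fix $n$. The points $y_{n+i\ell}$, $i\geq0$,
have a common image $\xi\in\scrX(\OO'/\mm^j)$. The lifts of $\xi$ to
$\scrX(\OO'/\mm^{j+1})$ form a torsor $\mathcal L$ under
$\operatorname{Hom}(\xi^*\Omega_{\scrX/\OO_F},\mm^j/\mm^{j+1})$. Thus
$\mathcal L$ is a finite-dimensional affine space over $\bar{\mathbb F}_p$, and
$\varphi^\ell$ acts on it by an affine map $g$. The class of $y_n$ lies in
$\bigcap_i g^i(\mathcal L)$, an affine subspace on which $g$ is bijective. An
affine automorphism over $\bar{\mathbb F}_p$ has finite order, so $y_n$ is
periodic modulo $\mm^{j+1}$. This completes the induction. It follows that
$Q=y_0$ is recurrent, a contradiction which proves the claim.

Now fix $n$ with $T_n'=\emptyset$. Let $\Fr\in\Gal(F_\infty/F)$ be a Frobenius
element, choose $f\geq1$ such that $\Fr^f$ is trivial on $F_n$, and put
$\sigma=\tau\Fr^f$. Let $k'$ be the extension of degree $f$ of the residue
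field of $F$, and let $m=|\scrX(k')|$. If $\sigma$ fixes $y\in T_{n+m}$, then
$y$ reduces into $\scrX(k')$, so $\varphi^m(y)$ has periodic reduction. The
point $\varphi^m(y)\in T_n$ is fixed by $\sigma$ and by $\Fr^f$, hence by
$\tau$. So it lies in $T_n'$, which is impossible. Thus $\sigma$ has no fixed
point in $T_{n+m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Let $v\notin S$ have residue characteristic greater than the number of points
in any fiber of $\varphi$ on $X(\bar K)$. If $Q$ were not recurrent at $v$,
then by Theorem~\ref{thm:local} and Lemma~\ref{lem:Chebotarev} it would be
non-periodic modulo a set of primes of positive density.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integral points in orbits}\label{sec:integral}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

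As in Silverman's work on $\PP^1$~\cite{Silverman}, we pull a divisor back
until it has many components. The Diophantine input is the following weak form
of~\cite[Corollary~0.3]{Vojta}. It requires no general position hypothesis.

\begin{theorem}[Vojta]\label{thm:Vojta}
Let $W$ be a smooth projective variety over $K$ with geometric Picard number
$\rho$. If a divisor $C\subset W$ has at least $\dim W+\rho+1$ components, then
no $C$-integral subset of $W(K)$ is dense.
\end{theorem}

\begin{theorem}\label{thm:window}
Let $\varphi$ be a finite endomorphism of a normal projective variety $Y$. Let
$C$ be a divisor which is not contained in any totally invariant divisor, and
let $\Sigma\subset Y(K)$ be $C$-integral. Then there is an $r$ such that no
point $x$ with dense orbit satisfies
\[
  x,\varphi(x),\dots,\varphi^r(x)\in\Sigma.
\]
If moreover $\varphi(C)\subseteq C$, then every dense orbit in $Y(K)$ has
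finite intersection with $\Sigma$.
\end{theorem}

\begin{proof}
Since $\varphi$ is finite and $Y$ is normal, the preimage of a divisor is a
divisor with at least as many components. Put
$C_n=\bigcup_{i\leq n}\varphi^{-i}(C)$, so that
$C_{n+1}=C\cup\varphi^{-1}(C_n)$. If $C_{n+1}=C_n$, then
$\varphi^{-1}(C_n)\subseteq C_n$, and counting components shows that $C_n$ is
totally invariant. This is excluded, so $C_n$ has more than $n$ components.

Let $\Sigma_n$ be the set of $x$ with $x,\dots,\varphi^n(x)\in\Sigma$, and let
$Z_n$ be its closure. The set $\Sigma_n$ is $C_n$-integral. Fix a resolution
$W\to Y$. The points of $\Sigma_n$ over which it is an isomorphism lift to a
set that is integral with respect to the strict transform of $C_n$. By
Theorem~\ref{thm:Vojta}, $Z_n\neq Y$ for large $n$.

We have $Z_{n+1}\subseteq Z_n$ and $\varphi(Z_{n+1})\subseteq Z_n$. So for
large $r$, the set $Z_r=Z_{r+1}$ is a proper closed subset with
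$\varphi(Z_r)\subseteq Z_r$. It contains no point with dense orbit, which
proves the first assertion.

If $\varphi(C)\subseteq C$, enlarge $\Sigma$ to the set of all points of $Y(K)$
that miss $C$ modulo every $v\notin S$. Then $\varphi(x)\in\Sigma$ implies
$x\in\Sigma$ for $x\in Y(K)$, and the second assertion follows from the first.
\end{proof}

\begin{remark}
Huang and Xie prove both assertions for $Y=\PP^2$ and $C$ irreducible, assuming
also that $C$ contains no exceptional point
\cite[Theorems~1.3 and~1.4]{HX}. Theorem~\ref{thm:window} removes this
assumption, as they ask in~\cite[Question~5.2]{HX}. The argument with the
chain $Z_n$ is taken from their Lemma~2.5.
\end{remark}

Theorem~\ref{thm:window} and Lemma~\ref{lem:integral} give the following.

\begin{corollary}\label{cor:invariant}
Let $\varphi$ be a finite endomorphism of a normal projective variety. Suppose
that some point has dense orbit and almost everywhere periodic reduction. Then
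every divisor $B$ with $\varphi(B)\subseteq B$ lies in a totally invariant
divisor. \qed
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A dynamical Hasse principle for post-critically finite morphisms}
\label{sec:Hasse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Maps ramified only along a totally invariant divisor}
\label{subsec:setup}

The \defi{ramification divisor} of a finite endomorphism of a normal variety is
the union of the prime divisors with ramification index greater than one. The
bulk of this section is the proof of the following statement.

\begin{theorem}\label{thm:logetale}
Let $\varphi$ be an int-amplified endomorphism of a normal projective variety
$Y$ of dimension $N\geq1$. Assume that its ramification divisor lies in a
totally invariant divisor $D$. Then no point of $Y(K)$ with dense orbit has
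almost everywhere periodic reduction.
\end{theorem}

We keep these hypotheses through~\S\ref{subsec:logetale}. Choose a very ample
$L$ and a rational number $\lambda>1$ such that $\varphi^*L-\lambda L$ is
ample. Put $e=\deg\varphi$. Then $(\varphi^n)^*L-\lambda^nL$ is ample for
$n\geq1$, so
\begin{equation}\label{eq:degrees}
  e\geq\lambda^N>1,\qquad
  L\cdot\bigl((\varphi^n)^*L\bigr)^{N-1}\leq\lambda^{-n}e^nL^N.
\end{equation}

Let $U$ be the smooth locus of $Y\setminus D$, and let $U_n=\varphi^{-n}(U)$.
The finite map $U_1\to U$ has normal source and smooth target, and it is
unramified in codimension one. By purity of the branch locus it is \'etale. So
$U_1$ is smooth and disjoint from $D$, that is, $U_1\subseteq U$. It follows
that $U_n\subseteq U$, and that $\varphi^n\colon U_n\to U$ is a finite \'etale
cover of degree $e^n$. The set $U\setminus U_n$ lies in
$\varphi^{-n}(Y_{\mathrm{sing}})$, so it has codimension at least two. Therefore
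inclusion induces an isomorphism
\begin{equation}\label{eq:pi1}
  \pi_1(U_n(\CC))\cong\pi_1(U(\CC))=:\Gamma.
\end{equation}

We study $\Gamma$ in~\S\ref{subsec:growth} and semiabelian varieties
in~\S\ref{subsec:semiabelian}, and we prove Theorem~\ref{thm:logetale}
in~\S\ref{subsec:logetale}. The theorems of the introduction are deduced
in~\S\ref{subsec:PCF} and~\S\ref{subsec:others}.

\subsection{The fundamental group}\label{subsec:growth}

\begin{proposition}\label{prop:nilpotent}
The group $\Gamma$ is virtually nilpotent.
\end{proposition}

\begin{remark}
More precise structure theorems are known under additional hypotheses on $Y$
and $D$; see \cite{NZ,GKP,MYY}. In our application $Y$ is a normalized orbit
closure, and we have no control over its singularities. The proof below is
modeled on the argument of Franks, Shub and Gromov for expanding maps of compact
manifolds (see~\cite{Gromov}). Here $U$ need not be compact, and we only use
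expansion on average.
\end{remark}

Embed $Y$ in $\PP^M$ by $L$, and measure diameters and areas in the
Fubini-Study metric, normalized so that a line has area one. We use four known
results.
\begin{enumerate}
\item (Lefschetz theorem \cite[Part II]{GM}.) If $C$ is the intersection of $U$
with a general linear subspace of codimension $N-1$, then $C$ is a smooth
connected curve and $\pi_1(C(\CC))\to\Gamma$ is surjective.
\item (Briend and Duval \cite[Appendice]{BD}.) There is a constant $c$ such that
every holomorphic map $g$ from the unit disc $\Delta$ to $\PP^M(\CC)$ satisfies
$(\diam g(\tfrac12\Delta))^2\leq c\area(g)$.
\item (Guedj \cite[Theorems~2.1 and~3.1]{Guedj}.) Let $f$ be a dominant rational
self-map of a complex projective manifold of dimension $N$, whose topological
degree exceeds its $(N-1)$st dynamical degree. Then for $z$ outside a
pluripolar set, the sets $f^{-n}(z)$ equidistribute to a probability measure
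that gives no mass to proper algebraic subsets.
\item (Gromov \cite{Gromov}.) A finitely generated group of polynomial growth is
virtually nilpotent.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:nilpotent}]
We work with complex points. By~\eqref{eq:degrees}, the $(N-1)$st dynamical
degree of $\varphi$ is at most $e/\lambda$. So (3) applies to the map induced
by $\varphi$ on a resolution of $Y$ which is an isomorphism over $U$. The
curves in (1) cover a dense open subset of $U$. We can therefore choose such a
curve $C$ and a point $z\in C$ for which the fibers $F_n=\varphi^{-n}(z)$
equidistribute to a measure giving full mass to $U$. Hence there is a compact
set $\Omega\subset U$ with
\[
  |F_n\cap \Omega|\geq e^n/2\quad\text{for all large }n.
\]
Cover $\Omega$ by finitely many contractible open subsets of $U$. This gives
$\epsilon>0$ such that every loop in $U$ which meets $\Omega$ and has diameter
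at most $\epsilon$ is null-homotopic in $U$.

Choose finitely many loops in $C$, based at $z$ and closed under reversal, that
generate $\Gamma$. Cut each of them into finitely many arcs, each contained in
$\iota(\tfrac12\Delta)$ for some holomorphic embedding
$\iota\colon\Delta\to C$. The map $\iota$ has $e^n$ lifts
$g\colon\Delta\to U_n$ under $\varphi^n$. Their images are disjoint subsets of
the curve $\varphi^{-n}(C)$, whose area is at most $\lambda^{-n}e^nL^N$
by~\eqref{eq:degrees}. By (2) and the Cauchy-Schwarz inequality,
\[
  \sum_g\diam g(\tfrac12\Delta)\leq (cL^N)^{1/2}\,e^n\lambda^{-n/2}.
\]
For a word $w$ of length $|w|$ in the chosen loops and a point $y\in F_n$, let
$\delta(w,y)$ be the diameter of the lift of $w$ starting at $y$. Diameter is
subadditive under concatenation. As $y$ runs over $F_n$, the lift of any given
arc of $w$ runs once over all lifts of that arc. So there is a constant $c_1>0$,
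independent of $n$ and $w$, with
\begin{equation}\label{eq:average}
  \sum_{y\in F_n}\delta(w,y)\leq c_1|w|\,e^n\lambda^{-n/2}.
\end{equation}

Let $n$ be large, and let $\mathcal B_n\subset\Gamma$ be the ball of radius
$r_n=\epsilon\lambda^{n/2}/(8c_1)$. Represent each $\gamma\in\mathcal B_n$ by a
word $w_\gamma$ of length at most $r_n$. Summing~\eqref{eq:average} over
$\gamma$ and averaging over $F_n\cap\Omega$, we find $y\in F_n\cap\Omega$ with
\[
  \sum_{\gamma\in\mathcal B_n}\delta(w_\gamma,y)
  \leq\frac{\epsilon}{4}\,|\mathcal B_n|.
\]
Thus at least half of the $\gamma\in\mathcal B_n$ satisfy
$\delta(w_\gamma,y)\leq\epsilon/2$.

Suppose that $\gamma$ and $\gamma'$ are two such elements whose lifts from $y$
have the same endpoint. The two lifts form a loop in $U_n$ through $y$, of
diameter at most $\epsilon$. This loop is null-homotopic in $U$, and hence in
$U_n$ by~\eqref{eq:pi1}. Applying $\varphi^n$ gives $\gamma=\gamma'$. There are
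only $e^n$ possible endpoints, so $|\mathcal B_n|\leq2e^n$. The ball of radius
$r$ in $\Gamma$ therefore has $O(r^{2\log e/\log\lambda})$ elements, and we
conclude by~(4).
\end{proof}

\subsection{Semiabelian varieties}\label{subsec:semiabelian}

We need the congruence subgroup property in the following form. It is due to
Chevalley~\cite{Chevalley} for tori, and to Serre~\cite{Serre} and
Stoll~\cite{Stoll} for abelian varieties.

\begin{lemma}\label{lem:CSP}
Let $A$ be a semiabelian variety over $K$ whose toric part $T$ is split, and
let $\Lambda\subset A(K)$ be a finitely generated subgroup. For every
sufficiently large finite set $S$, the reduction map
$\Lambda\otimes\hat\Z\to\prod_{v\notin S}A(k_v)$ is injective.
\end{lemma}

\begin{proof}
Since $\hat\Z$ is flat over $\Z$, it suffices to treat $\Lambda\cap T$ and the
image of $\Lambda$ in $A/T$, and we may enlarge both groups. For the group
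$(A/T)(K)$, the statement is~\cite[Theorem~3.10]{Stoll}.

It remains to treat $\Lambda=\OO_{K,S}^\times\subset\mathbb G_m(K)$. Let $x$ be
in the kernel, let $m\geq1$, and let $u\in\Lambda$ represent $x$ modulo $2m$th
powers. Then $u$ is a $2m$th power in $K_v$ for almost all $v$. By the
Grunwald-Wang theorem \cite[Chapter~X]{AT}, $u$ is an $m$th power in $K$, and
hence in $\Lambda$. Since $m$ is arbitrary, $x$ is trivial.
\end{proof}

\begin{proposition}\label{prop:semiabelian}
Let $A$ be a semiabelian variety over $K$, and let $\psi(x)=\alpha(x)+b$ with
$\alpha\in\operatorname{End}(A)$ and $b\in A(K)$. Suppose that $x_0\in A(K)$
has almost everywhere periodic reduction under $\psi$, and that its orbit lies
in no coset of a proper algebraic subgroup. Then $\alpha$ is an automorphism.
\end{proposition}

\begin{proof}
We may assume that the toric part is split. Put $t=\psi(x_0)-x_0$, so that
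\[
  \psi^{n+1}(x_0)-\psi^n(x_0)=\alpha^n(t)\quad\text{for all }n\geq0.
\]
The group $\Lambda=\Z[\alpha]\,t$ is finitely generated, because
$\operatorname{End}(A)$ is. For each $v\notin S$ we have
$\alpha^{n!}(t)\equiv t\pmod v$ for all large $n$. By Lemma~\ref{lem:CSP} and
compactness, $\alpha^{n!}(t)\to t$ in $\Lambda\otimes\hat\Z$. Every subgroup of
$\Lambda$ is closed in the profinite topology, so $t\in\alpha(\Lambda)$.

Write $t=\alpha f(\alpha)t$ with $f$ an integer polynomial, and put
$\beta=1-\alpha f(\alpha)$. Then $\beta$ kills $\Lambda$, so the orbit of $x_0$
lies in $x_0+\ker\beta$. Hence $\beta=0$, and $f(\alpha)$ is an inverse
of~$\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:logetale}}\label{subsec:logetale}

Suppose that $Q\in Y(K)$ has dense orbit and almost everywhere periodic
reduction. We extend $K$ whenever necessary.

We first pass to a cover with nilpotent fundamental group. By~\eqref{eq:pi1},
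the cover $\varphi\colon U_1\to U$ induces an injective endomorphism $\theta$
of $\Gamma$, well defined up to conjugation. By
Proposition~\ref{prop:nilpotent}, the finitely generated group $\Gamma$ has a
largest nilpotent normal subgroup $\Gamma'$, and $\Gamma'$ has finite index.
The subgroup $\theta^{-1}(\Gamma')$ is normal and nilpotent, so it lies in
$\Gamma'$. Its index is at most that of $\Gamma'$. Thus
$\theta^{-1}(\Gamma')=\Gamma'$, and $\theta$ induces a bijection of
$\Gamma/\Gamma'$.

Let $\pi\colon U'\to U$ be the finite \'etale cover corresponding to $\Gamma'$,
and let $U_1'=\pi^{-1}(U_1)$. By what we have just shown, the pullback of $\pi$
along $\varphi\colon U_1\to U$ is isomorphic to $U_1'\to U_1$. We obtain a
cartesian square
\[
\begin{array}{ccc}
U_1'&\xrightarrow{\ \varphi'\ }&U'\\
\downarrow&&\downarrow\\
U_1&\xrightarrow{\ \varphi\ }&U
\end{array}
\]
defined over a number field. The map $\varphi'$ is a connected \'etale cover of
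degree $e$, and $U'\setminus U'_1$ has codimension at least two. So $\varphi'$
induces an injective endomorphism $\theta'$ of $\Gamma'$ whose image has
index~$e$.

Next we lift $Q$. The closed set $Y\setminus U$ is mapped into itself by
$\varphi$, so it does not contain $Q$. By Lemma~\ref{lem:integral}, the orbit
of $Q$ stays in $U$, and hence in $U_1$, modulo every $v\notin S$. Spread the
square out over $\OO_{K,S}$, and choose $Q'\in U'(K)$ above $Q$. The
$\varphi'$-orbit of $Q'$ is defined and is dense in $U'$. If $\varphi^n$ fixes
$Q$ modulo $v$, then $\varphi'^n$ permutes the finite fiber of $\pi$ over
$Q\bmod v$, because the square is cartesian. Hence $Q'$ is periodic modulo
almost all~$v$.

Let $a\colon U'\to A$ be the quasi-Albanese map. Recall that it is universal
among morphisms to semiabelian varieties, and that it identifies
$H_1(A(\CC),\Z)$ with $H_1(U'(\CC),\Z)$ modulo torsion~\cite{Iitaka}. In
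particular, $a(U')$ lies in no coset of a proper algebraic subgroup. By Weil's
extension theorem, $a\circ\varphi'$ extends from $U_1'$ to $U'$. So
$a\circ\varphi'=\psi\circ a$ for a map $\psi(x)=\alpha(x)+b$ of $A$.
Proposition~\ref{prop:semiabelian}, applied to $x_0=a(Q')$, shows that $\alpha$
is an automorphism.

Let $M_i$ be the $i$th quotient of the lower central series of $\Gamma'$, taken
modulo torsion. We have shown that $\theta'$ is bijective on
$M_1=H_1(A(\CC),\Z)$. Iterated commutators give $\theta'$-equivariant
surjections $M_1^{\otimes i}\to M_i$, so $\theta'$ is surjective on every
$M_i$. Thus $\Gamma'$ has a finite $\theta'$-stable normal series in which each
factor is either finite or mapped onto itself by $\theta'$. For every $n$, the
index of $\theta'^n(\Gamma')$ is then at most the product of the orders of the
finite factors. But this index equals $e^n$, and $e>1$. This contradiction
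proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:PCF}}\label{subsec:PCF}

An orbit may lie inside the post-critical set, so we must check that
post-critical finiteness passes to invariant subvarieties. This is a geometric
question, and we work over $\CC$.

Call a family of finite surjective morphisms of varieties $f_n\colon X_n\to X$
\defi{finitely ramified} if there is a smooth dense open set $W\subseteq X$
whose normalization in each field $\CC(X_n)$ is \'etale over $W$. This property
depends only on the function fields. It is preserved by passing to intermediate
fields, by composing with a fixed finite surjection $X\to X'$, and by taking
finite unions of families.

\begin{lemma}\label{lem:restriction}
Let $f_n\colon X_n\to X$ be finitely ramified. Let $Z\subseteq X$ and
$Z_n\subseteq X_n$ be closed subvarieties with $f_n(Z_n)=Z$. Then the family
$Z_n\to Z$ is finitely ramified.
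\end{lemma}

\begin{proof}
We use induction on $\dim X$, and may assume that $Z\neq X$. Lift each $Z_n$ to
a subvariety of the normalization of $X_n$. The image of this lift in the
normalization of $X$ is one of the finitely many components of the preimage of
$Z$. By the properties listed above, we may therefore assume that $X$ and all
$X_n$ are normal.

Choose a prime divisor $H\supseteq Z$. By the going-down theorem, there are
prime divisors $H_n\supseteq Z_n$ with $f_n(H_n)=H$. Let $W$ be as in the
definition. Remove from $H$ the singular points of $X$, the singular points of
$H$, and all components of $X\setminus W$ other than $H$. What remains is a
dense open set $H^\circ\subseteq H$, independent of $n$.

Near a point of $H^\circ$, the map $f_n$ is a normal finite cover of a manifold,
branched at most along the smooth divisor $H$. By Abhyankar's lemma it is given
in suitable local coordinates by
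$(z_1,z_2,\dots)\mapsto(z_1^m,z_2,\dots)$, where $H=\{z_1=0\}$. Hence
$H_n\to H$ is \'etale over $H^\circ$, and the family $H_n\to H$ is finitely
ramified. The induction hypothesis applied to this family finishes the proof.
\end{proof}

We can now prove Theorem~\ref{thm:PCF}. By Proposition~\ref{prop:density}, it
is enough to show that no wandering point $Q$ has almost everywhere periodic
reduction. Suppose that one does, and take $k$, $Y_0$, $Y$, $\psi$ and $Q_Y$ as
in Lemma~\ref{lem:dense}.

Apply Lemma~\ref{lem:restriction} to the maps $\varphi^{kn}\colon X\to X$, with
$Z_n=Z=Y_0$. It shows that all iterates of $\psi$ are \'etale over one dense
open set $W\subseteq Y$. Let $R$ be the ramification divisor of $\psi$. For
$n\geq1$ the map $\psi^n$ is ramified along $R$, so the divisor $\psi^n(R)$
lies in $Y\setminus W$. Therefore $B=\bigcup_{n\geq0}\psi^n(R)$ has finitely
many components. It is a divisor with $\psi(B)\subseteq B$. By
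Corollary~\ref{cor:invariant}, $R$ lies in a totally invariant divisor. The
existence of $Q_Y$ now contradicts Theorem~\ref{thm:logetale}. \qed

\subsection{Proofs of Theorems~\ref{thm:hypersurface} and~\ref{thm:general}(b)}
\label{subsec:others}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurface}]
By Proposition~\ref{prop:density}, it is enough to show that $Q$ does not have
almost everywhere periodic reduction. Suppose that it does, and extend $K$ so
that the given hypersurfaces are defined over it.

By Corollary~\ref{cor:invariant}, an irreducible periodic hypersurface $H$ is a
component of a totally invariant divisor. Taking preimages permutes the
components of such a divisor, so $\varphi^{-k}(H)=H$ for some $k\geq1$. This
rules out (1).

In case (2), the same argument gives distinct irreducible hypersurfaces
$\{F=0\}$ and $\{G=0\}$ that are totally invariant under one iterate
$\varphi^k$. Let $d$ be the degree of the forms defining $\varphi^k$, and put
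$u=F^{\deg G}/G^{\deg F}$. Then $u$ is a nonconstant unit on the complement of
the two hypersurfaces, and $u\circ\varphi^k=cu^d$ for some $c\in K^\times$. The
$\varphi^k$-orbit of $Q$ is dense, since finitely many of its images cover
$\OO_\varphi(Q)$. So $u(Q)\in\mathbb G_m(K)$ has infinite orbit and almost
everywhere periodic reduction under $t\mapsto ct^d$. This contradicts
Proposition~\ref{prop:semiabelian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
The point $Q$ is wandering, so we may take $k$, $\nu$, $Y$, $\psi$ and $Q_Y$ as
in Lemma~\ref{lem:dense}. Let $R_X\subset X$ be the closed set where
$\varphi^k$ fails to be unramified. Suppose that (b) is false. Then for almost
all $v$, the reduction of $\varphi^k$ is unramified at every point of the
reduced orbit of $Q$. Thus $\OO_\varphi(Q)$ is $R_X$-integral.

Let $R$ be the ramification divisor of $\psi$. We claim that
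$\nu(R)\subseteq R_X$. If $y\in Y(\CC)$ and $\nu(y)\notin R_X$, then
$\varphi^k$ is injective on an analytic neighborhood of $\nu(y)$. Since $\nu$
is birational, $\psi$ is injective on the complement of a proper algebraic
subset in a neighborhood of $y$. This cannot happen if $y\in R$, which proves
the claim.

The orbit of $Q_Y$ is therefore $R$-integral. By Theorem~\ref{thm:window}, $R$
lies in a totally invariant divisor, and this contradicts
Theorem~\ref{thm:logetale}.
\end{proof}

\subsection{Closing remarks}\label{subsec:closing}

On a curve, the two conclusions of Theorem~\ref{thm:general} are incompatible.
The return map of a ramified cycle contracts the residue disc of a smooth
point, so a recurrent point in that disc is periodic. This recovers
Conjecture~\ref{conj} in dimension one. In higher dimension the return map may
contract only some directions, and the disc may contain many recurrent points.
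We do not know how to show that a given point with dense orbit avoids them at
even one prime. For this reason the conjecture remains open for a general
endomorphism of $\PP^2$.

Finally, the restriction to points in Theorem~\ref{thm:PCF} cannot be dropped.
The following example violates the criterion of Hsia and Silverman, taken at
the finite places as in~\cite{AKNTVV}.

\begin{proposition}\label{prop:example}
There are an \'etale polarized endomorphism $\varphi$ of an abelian threefold
$X$ over $\Q$, a surface $V\subset X$ containing no preperiodic subvariety of
any dimension, and a point $P\in X(\Q)$ with the following properties. The
orbit $\OO_\varphi(P)$ is disjoint from $V$, but its closure in
$\prod_pX(\Q_p)$ meets $\prod_pV(\Q_p)$.
\end{proposition}

\begin{proof}
Let $E/\Q$ be an elliptic curve with a point $t\in E(\Q)$ of infinite order.
Put $X=E^3$ and
\[
  \varphi(x,y,z)=(3x-4y,\ 4x+3y,\ 5z),\qquad V=\{2x-z=t\}.
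\]
The map $\varphi$ is \'etale, and $\varphi^*L\cong L^{\otimes25}$ for the
symmetric product polarization $L$. Its preperiodic points are the torsion
points, and $V$ contains none of these. Every preperiodic subvariety contains a
preperiodic point, because the periodic points of a polarized map are
dense~\cite[Theorem~5.1]{Fakhruddin}. So $V$ contains no preperiodic
subvariety.

Let $P_0=(t,0,t)$. The function $2x-z$ takes the value $u_nt$ at
$\varphi^n(P_0)$, where
\[
  u_n=\mu_1^n+\mu_2^n-5^n
\]
and $\mu_1,\mu_2$ are the roots of $T^2-6T+25$. View these roots in $\Z_5$,
ordered so that $\mu_1\equiv6\pmod{25}$ and $v_5(\mu_2)=2$. If $n\geq1$ and
$u_n=1$, then $\mu_1^n-1=5^n-\mu_2^n$. Taking valuations gives $1+v_5(n)=n$, so
$n=1$. Hence the orbit of $P=\varphi^2(P_0)$ misses $V$.

On the other hand, $u_{n!}\to1+1-1=1$ in $\Z_p$ for $p\neq5$, and
$u_{n!}\to1+0-0=1$ in $\Z_5$. Each group $E(\Q_p)$ is profinite, so
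$u_{n!}t\to t$ in $E(\Q_p)$ for every $p$. Thus any accumulation point of the
sequence $\varphi^{n!}(P_0)$ in the compact space $\prod_pX(\Q_p)$ lies in
$\prod_pV(\Q_p)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
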